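\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[High-dimensional CLT for spatial data]{A short proof of the high-dimensional central limit theorem for irregularly spaced spatial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurisu, Kato and Shao proved a central limit theorem over rectangles for the mean of a high-dimensional random field observed at random sites. We give a short proof under their hypotheses. It treats sub-exponential and polynomial moments together, and it improves their error term $n^{-c'/6}$, where $c'<c$, to $n^{-2c/3}\log^{3/2}n$. The only non-elementary result we quote is Nazarov's inequality. The proof rests on two observations: the mixing condition forces a finite range of dependence, and the variances are then bounded below for every configuration of sites. We also show that the theorem fails if the mixing coefficient is restricted to cubes of side at least one, and we prove a corrected statement for that coefficient.
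\end{abstract}

\maketitle

\section{Introduction}

Simultaneous inference on many spatial variables requires an approximation to the law of a sample mean whose dimension may exceed the number of observations. Nearby observations are dependent, and the sites seldom form a lattice. Lahiri \cite{La} dealt with both features in fixed dimension, using a random sampling design. Kurisu, Kato and Shao \cite{KKS} proved a central limit theorem (CLT) over rectangles for this design when the dimension grows polynomially. Their main theorem, Theorem 4.1, gives an error bound for almost every sequence of sites, and their Theorem 4.2 is a version for polynomial moments. We follow the statements and numbering of the March 2021 preprint.

The proof in \cite{KKS} has four parts. First, the region is cut into $2^d$ families of blocks, each of which is coupled with independent copies as in \cite{Yu}. Second, the small blocks are removed by a mixing covariance inequality and a maximal inequality. Third, the high-dimensional CLT of \cite{CCK17} is applied to the large blocks. Fourth, the variance condition of that CLT is checked by expanding the conditional variances and bounding high moments of a $V$-statistic with Rosenthal's inequality. The proof given here needs none of these parts.

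\subsection*{Contributions and connections to the literature}
Our argument has three ingredients.

(i) \emph{The mixing part of the field has finite range.} Bradley \cite{Br} showed that, for stationary fields, $\beta$-mixing between half-planes amounts to $m$-dependence. The coefficient in \cite{KKS} restricts the volume of the index sets in order to avoid this; see Remark 2.2 there. However, every finite set is covered by cubes of arbitrarily small total volume, so Bradley's dichotomy persists. We prove this directly, and we bound the range using the assumed rates.

(ii) \emph{The variance bound is deterministic.} One application of the Cauchy--Schwarz inequality bounds the variance below for every configuration of sites. In statistical mechanics, this kind of bound is known as superstability of potentials of positive type \cite{Ru,LPS}. The randomness of the sites is then needed only to count the sites in a unit cube.

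(iii) \emph{One interpolation suffices.} We compare the whole sum directly with the target Gaussian vector. This step is standard: it combines Stein's method for local dependence \cite{CS} with Gaussian interpolation \cite{Ro} and the smooth maximum \cite{Ch,CCK13}. We include its proof.

The closest results to (iii) are the bounds of Fang and Koike \cite{FK}, for local dependence and nonsingular covariance, and of Chang, Chen and Wu \cite{CCW}, for dependency graphs and sub-exponential coordinates. Recently, Sasaki and Zheng \cite{SZ} treated network data by reduction to independent clusters, and \cite{CCKK} obtained nearly sharp rates for independent sums. We use none of these results. Our contribution is the reduction given by (i) and (ii), after which a crude third-moment estimate already improves the rate of \cite{KKS}.

Section \ref{sec:settings} describes the model and Section \ref{sec:main} states the results. Section \ref{sec:example} shows that the small cubes used in (i) cannot be excluded from the theorem. Appendix \ref{app:main} contains the whole proof of the main theorem. Appendix \ref{app:coarse} proves a complementary result that does not rely on finite range.

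\subsection{Notation}
Distances in $\R^d$ refer to the $\ell^1$-norm $|\cdot|$. For vectors and matrices, $\|\cdot\|_\infty$ is the largest absolute entry and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. Inequalities between vectors, and sums of a vector and a scalar, are understood coordinatewise. We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for all large $n$, with $C$ independent of $n$, of the indices and of the rectangle under consideration. For $h:\R^p\to\R$, let
\[
\|h\|_{(r)}=\sup_x\sum_{j_1,\dots,j_r}|\partial_{j_1}\cdots\partial_{j_r}h(x)|.
\]

\section{Settings}\label{sec:settings}

Fix $d\ge2$, and let $Y=\{Y(s):s\in\R^d\}$ be a random field with values in $\R^p$, where $p=p_n\ge2$. We usually suppress dependence on $n$.

\subsection{Sampling design}
Let $Z_1,Z_2,\dots$ be i.i.d., independent of the fields below, with a bounded density $f$ on $[-1/2,1/2]^d$. For a scale $\lambda=\lambda_n$, the sites are $s_i=\lambda Z_i$, and $\overline Y_n=n^{-1}\sum_{i=1}^nY(s_i)$. We write $P_Z$ for the law of $(Z_i)_{i\ge1}$ and $P_{\cdot\mid Z}$ for conditional probability given this sequence.

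\subsection{Dependence structure}
As in \cite{KKS}, we have $Y=X+\Upsilon$, where both terms may depend on $n$. The field $X$ is centered and strictly stationary, with $\Sigma(s)=E[X(s)X(0)']$. The residual satisfies, for some $\zeta>0$,
\begin{equation}\label{eq:residual}
P_{\cdot\mid Z}\Big(\Big\|\frac{\lambda^{d/2}}{n}\sum_{i=1}^n\Upsilon(s_i)\Big\|_\infty>n^{-\zeta}\log^{-1/2}p\Big)=O(n^{-\zeta})\qquad P_Z\text{-a.s.}
\end{equation}
For $T_1,T_2\subset\R^d$, set
\[
\check\beta(T_1,T_2)=\sup\frac12\sum_{j,k}|P(A_j\cap B_k)-P(A_j)P(B_k)|,
\]
where $(A_j)$ and $(B_k)$ range over finite partitions determined by $X$ on $T_1$ and on $T_2$, respectively. Let $\beta(a;b)$ be the supremum of $\check\beta(T_1,T_2)$ over sets at distance at least $a$, each a finite disjoint union of cubes of total volume at most $b$. We assume that
\begin{equation}\label{eq:mixing}
\beta(a;b)\le\beta_1(a)g(b),\qquad a,b>0,
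\end{equation}
where $g$ does not depend on $n$ and, for each $n$, $\beta_1(a)\to0$ as $a\to\infty$. These are the definitions of \cite[Section 2.2]{KKS}.

We call $X$ \emph{$a$-dependent} if its restrictions to any two finite sets at distance greater than $a$ are independent.

\section{Main results}\label{sec:main}

\subsection{High-dimensional CLT}

\begin{assumption}\label{ass}
We have $p=O(n^\alpha)$ for some $\alpha>0$, and $\lambda^d=O(n)$. The sequences $\lambda_1,\lambda_2$ satisfy $\lambda_2\to\infty$, $\lambda_2=o(\lambda_1)$ and $\lambda_1=o(\lambda)$. The following hold for a sequence $D\ge1$ and constants $q>2$, $c\in(0,1/2)$ and $\underline c,\overline C>0$.

(i) Either (a) $\max_jE\exp(|X_j(0)|/D)\le2$, or (b) $E\|X(0)\|_\infty^3\le2D^3$.

(ii) With $\overline\beta_q=1+\sum_{1\le k\le\lambda_1}k^{d-1}\beta_1(k)^{1-2/q}$,
\[
D^2\,\overline\beta_q\,\lambda_2/\lambda_1\lesssim n^{-2c}\qquad\text{and}\qquad D\lambda_1^d\lambda^{-d/2}\lesssim n^{-c}.
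\]

(iii) $(\lambda/\lambda_1)^d\beta(\lambda_2;\lambda^d)\to0$.

(iv) For every $j$, we have $\Sigma_{j,j}(0)\le\overline C$, $\int_{\R^d}\Sigma_{j,j}\ge\underline c$ and $\int_{\R^d}|\Sigma_{j,j}|\le\overline C$.
\end{assumption}

These conditions are weaker than those of \cite{KKS}. Their Assumption 4.1 implies case (a) with $D=D_n$, and their Assumption 4.2 implies case (b) with $D=M_n$. In both cases $c$ is unchanged, and Condition (ii) follows from the second and third entries of the maximum in their Condition (iv) or (iv$'$). Their density is continuous on a compact set, hence bounded. We need no positivity of $f$ and no regularity of the boundary of the sampling region.

The \emph{large blocks} are the cubes $\Gamma_\ell=(\lambda_1+\lambda_2)\ell+(0,\lambda_1]^d$, $\ell\in\mathbb Z^d$. We call the complement of their union the \emph{corridor}. Given the sites, let $V_n$ be centered Gaussian with covariance matrix
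\begin{equation}\label{eq:V}
\frac{\lambda^d}{n^2}\sum_{\ell}\ \sum_{i,k:\,s_i,s_k\in\Gamma_\ell}\Sigma(s_i-s_k).
\end{equation}
This is the approximating vector of \cite{KKS}. With $\mathcal A$ the class of closed, possibly unbounded, rectangles in $\R^p$, define
\[
\rho_n=\sup_{A\in\mathcal A}\big|P_{\cdot\mid Z}(\lambda^{d/2}\overline Y_n\in A)-P_{\cdot\mid Z}(V_n\in A)\big|.
\]

\begin{theorem}[High-dimensional CLT]\label{thm:main}
Under Assumption \ref{ass},
\[
\rho_n=O\big(n^{-2c/3}\log^{3/2}n+n^{-\zeta}\big)\qquad P_Z\text{-a.s.}
\]
\end{theorem}

Theorems 4.1 and 4.2 of \cite{KKS} assert that
\[
\rho_n\le C(\lambda/\lambda_1)^d\beta(\lambda_2;\lambda^d)+O\big(n^{-\min(c'/6,\,\zeta)}\big)\qquad P_Z\text{-a.s.},
\]
where $0<c'<c$. Both follow from Theorem \ref{thm:main}.

\subsection{High-dimensional CLT under a weaker mixing condition}

The proof of Theorem \ref{thm:main} begins by showing that $X$ is $\lambda_2$-dependent for large $n$. This is consistent with the applications in \cite{KKS}, where $X$ is a truncated moving average and all long-range dependence is carried by $\Upsilon$.

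One may still prefer a condition that permits infinite range. Let $\beta^*(a;b)$ be defined like $\beta(a;b)$, using only cubes of side at least one. Section \ref{sec:example} shows that Theorem 4.1 of \cite{KKS} is false with $\beta^*$ in place of $\beta$. One further hypothesis restores it.

\begin{theorem}\label{thm:coarse}
Suppose that \eqref{eq:mixing} and case (a) of Assumption \ref{ass} hold with $\beta^*$ in place of $\beta$, and that
\begin{equation}\label{eq:tail}
\max_j\int_{|s|>\lambda_2}|\Sigma_{j,j}(s)|\,ds\to0.
\end{equation}
Then $\rho_n=O(n^{-c/2}\log^2n+n^{-\zeta})$, $P_Z$-a.s.
\end{theorem}

The proof of Lemma A.2 in \cite{KKS} also treats the tail integral of $\Sigma_{j,j}$ as uniformly negligible. Since $X$ depends on $n$, integrability alone does not give this. For the original coefficient $\beta$, it follows from our Lemma \ref{lem:range}.

\section{An example}\label{sec:example}

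Take uniform sites on a cube with $\lambda^d=n$. Let $p=n$, $\Upsilon=0$, $\lambda_1=n^{1/(8d)}$, $\lambda_2=\lambda_1^{1/2}$ and $L=e^n$. Let $(x_k)$ be a Poisson process on $\R^d$ of intensity $L^{-2d}$, marked with independent symmetric signs $e_k$, and set
\[
X_1(s)=\dots=X_p(s)=\sum_ke_k1\{s-x_k\in[0,L]^d\}.
\]
Then $\Sigma_{j,j}(s)=L^{-2d}\prod_{r=1}^d(L-|s^{(r)}|)_+$, where $s^{(r)}$ are the coordinates of $s$. This function takes values in $[0,1]$ and has integral one. Also, $|X_j(0)|$ is dominated by a Poisson variable of mean at most one, so $D$ can be taken constant.

The probability that $X$ does not vanish identically on a cube of side $w\ge1$ is at most $L^{-2d}(L+w)^d\le(2w/L)^d$. If $X$ vanishes on $T_1$ with probability at least $1-\delta$, then $\check\beta(T_1,T_2)\le2\delta$. Hence
\[
\beta^*(a;b)\le2(2/L)^d\,1\{a\le dL\}\,b.
\]
With $g(b)=b$ we get $\overline\beta_q=O(1)$. Every part of Assumption 4.1 of \cite{KKS} now holds for $\beta^*$, with $c=1/(40d)$.

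However, $P_{\cdot\mid Z}(\overline Y_n=0)\ge1-(2\lambda/L)^d\to1$. On the other hand, $P_{\cdot\mid Z}(V_n=0)=0$ as soon as one site lies in a large block. By Lemma \ref{lem:count}, this is almost surely the case for all large $n$. Thus $\rho_n\to1$. So any proof of the original theorem must use the fact that its mixing coefficient admits small cubes.

\section{Conclusion}

Under the hypotheses of \cite{KKS}, the spatial CLT reduces to a third-moment bound for locally dependent vectors. The design enters the proof of Theorem \ref{thm:main} only through the number of sites in a unit cube. The theorem therefore also holds for deterministic sites in $[-\lambda/2,\lambda/2]^d$ with $O(n\lambda^{-d}\log n)$ sites per unit cube, provided \eqref{eq:residual} holds for them. We have not tried to optimize the rate, and we do not treat the separate bootstrap theorem of \cite{KKS}.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

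\subsection{Preliminaries}

The first lemma is a version of Bradley's dichotomy \cite{Br}.

\begin{lemma}[Finite range]\label{lem:range}
Fix $n$. If $\beta(a;b)<1$ for some $a,b>0$, then $X$ is $a$-dependent.
\end{lemma}

\begin{proof}
Surrounding each point by a sufficiently small cube shows that, for all $a',b'>0$,
\begin{equation}\label{eq:finite}
\check\beta(T_1,T_2)\le\beta(a';b')\quad\text{whenever $T_1,T_2$ are finite and at distance greater than $a'$.}
\end{equation}
Take finite sets $T_1,T_2$ at distance greater than $a$, and two events determined by $X$ on $T_1$ and on $T_2$. For $v\in\R^d$ and $1\le k\le K$, let $I_k,J_k$ be the indicators of the same events for the shifted field $X(\cdot+kv)$. By stationarity, the law $\mu$ of $(I_k,J_k)$ depends on neither $k$ nor $v$. Let $\nu$ be the product of its marginals. We must show that $\mu=\nu$.

Let $|v|\to\infty$ with $K$ fixed. The sets $(T_1\cup T_2)+kv$ move apart. By \eqref{eq:finite}, \eqref{eq:mixing} and induction on $K$, the joint law of the $K$ pairs tends to $\mu^{\otimes K}$. Consequently, the product of the laws of $(I_k)_{k\le K}$ and $(J_k)_{k\le K}$ tends to $\nu^{\otimes K}$. For large $|v|$, the sets $\bigcup_k(T_1+kv)$ and $\bigcup_k(T_2+kv)$ are at distance greater than $a$, so \eqref{eq:finite} gives
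\[
\sup_A|\mu^{\otimes K}(A)-\nu^{\otimes K}(A)|\le\beta(a;b)<1\qquad\text{for every }K.
\]
If $\mu\ne\nu$, the left side tends to one as $K\to\infty$, by the law of large numbers.
\end{proof}

\begin{lemma}[Counting sites]\label{lem:count}
Let $N=n\lambda^{-d}\log n$. With $P_Z$-probability one, for all large $n$, every cube of side $w\ge1$ contains $O(w^dN)$ sites, and $O(N\lambda^d\lambda_2/\lambda_1)$ sites lie within distance $\lambda_2$ of the corridor.
\end{lemma}

\begin{proof}
A sum $W$ of independent $[0,1]$-valued variables satisfies $Ee^W\le e^{2EW}$, and hence
\begin{equation}\label{eq:chernoff}
P(W>2EW+t)\le e^{-t}.
\end{equation}
There are $O(n)$ unit lattice cubes meeting $[-\lambda/2,\lambda/2]^d$, and each has expected count $O(n\lambda^{-d})$. Take $t=3\log n$ and apply the Borel--Cantelli lemma. Since $n\lambda^{-d}\gtrsim1$, all these counts are eventually $O(N)$, which gives the first claim. The sites in the second claim lie in $O(\lambda/\lambda_1)$ slabs of thickness $3\lambda_2$, each of which meets $O(\lambda_2\lambda^{d-1})$ of these cubes.
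\end{proof}

\begin{lemma}[Interpolation]\label{lem:stein}
Let $S=\sum_{i=1}^K\xi_i$, where the $\xi_i$ are centered random vectors in $\R^p$ with $E\|\xi_i\|_\infty^3\le B^3$. Let $\cN_i$ be index sets of size at most $\Delta$. Suppose that $(\xi_i,\xi_k)$ is independent of $(\xi_l)_{l\notin\cN_i\cup\cN_k}$ for all $i,k$, including $i=k$. Then, for every centered Gaussian vector $V$ and every smooth $h$ with bounded derivatives,
\[
|Eh(S)-Eh(V)|\le\|h\|_{(2)}\|\Cov S-\Cov V\|_\infty+5\|h\|_{(3)}K\Delta^2B^3 .
\]
\end{lemma}

\begin{proof}
Take $V$ independent of the $\xi_i$. For $t\in[0,\pi/2]$, put $G(x)=E\nabla h(x\sin t+V\cos t)$. Gaussian integration by parts gives
\begin{equation}\label{eq:path}
\frac{d}{dt}Eh(S\sin t+V\cos t)=\cos t\,\big(E\langle S,G(S)\rangle-\langle\Cov V,E\nabla G(S)\rangle\big).
\end{equation}
Define
\[
T_i=\sum_{l\in\cN_i}\xi_l,\qquad T_{ik}=\sum_{l\in\cN_i\cup\cN_k}\xi_l,\qquad H_{ik}=\xi_i\xi_k'-E\xi_i\xi_k',\qquad \Xi=\sum_i\sum_{k\in\cN_i}E\xi_i\xi_k'.
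\]
Adding and subtracting terms, we obtain the identity
\begin{equation}\label{eq:identity}
E\langle S,G(S)\rangle-\langle\Xi,E\nabla G(S)\rangle=\sum_i(u_i+r_i)+\sum_i\sum_{k\in\cN_i}(u_{ik}+r_{ik}),
\end{equation}
where
\begin{align*}
u_i&=E\langle\xi_i,G(S-T_i)\rangle, & r_i&=E\langle\xi_i,G(S)-G(S-T_i)-\nabla G(S)T_i\rangle,\\
u_{ik}&=E\langle H_{ik},\nabla G(S-T_{ik})\rangle, & r_{ik}&=E\langle H_{ik},\nabla G(S)-\nabla G(S-T_{ik})\rangle.
\end{align*}
By independence, $u_i=u_{ik}=0$ and $\Xi=\Cov S$. Taylor's formula and H\"older's inequality give $|r_i|\le\frac12\|h\|_{(3)}\Delta^2B^3$ and $|r_{ik}|\le4\|h\|_{(3)}\Delta B^3$. Finally,
\[
|\langle\Xi-\Cov V,E\nabla G(S)\rangle|\le\|h\|_{(2)}\|\Xi-\Cov V\|_\infty .
\]
Integrating \eqref{eq:path} proves the lemma.
\end{proof}

\subsection{Proof of the theorem}

Fix a sequence of sites for which \eqref{eq:residual} and the conclusion of Lemma \ref{lem:count} hold. All probabilities below are conditional on it, and $n$ is large. Replacing $Y$ by $(Y',-Y')'$ doubles $p$ and affects only constants. It is therefore enough to treat the sets $\{x\le y\}$ with $y\in\R^p$; infinite endpoints follow by monotone limits. Put
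\[
\xi_i=\lambda^{d/2}n^{-1}X(s_i),\qquad S=\sum_{i=1}^n\xi_i .
\]

\underline{Step 1} (Local dependence).
Condition (iii) gives $\beta(\lambda_2;\lambda^d)<1$, so $X$ is $\lambda_2$-dependent by Lemma \ref{lem:range}. Let $m$ be the least positive integer for which $X$ is $m$-dependent. For $1\le k<m$ we have $k\le\lambda_1$, and the same lemma gives $1\le\beta(k;1)\le\beta_1(k)g(1)$. Thus $m^d\lesssim1+\sum_{k<m}k^{d-1}\lesssim\overline\beta_q$, and Condition (ii) yields
\begin{equation}\label{eq:m}
D^2m^d\lesssim n^{-2c}\lambda_1/\lambda_2 .
\end{equation}

In both cases of Condition (i), $E\|X(0)\|_\infty^3\lesssim(D\log n)^3$. In case (a) this follows from $P(\|X(0)\|_\infty>Dt)\le2pe^{-t}$. So Lemma \ref{lem:stein} applies with $K=n$ and
\[
\cN_i=\{k:|s_k-s_i|\le m\},\qquad\Delta\lesssim m^dN,\qquad B\lesssim\lambda^{d/2}n^{-1}D\log n .
\]
By \eqref{eq:m}, the inequality $\lambda_1^2\le\lambda_1^d$ and Condition (ii),
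\begin{equation}\label{eq:third}
n\Delta^2B^3\lesssim m^{2d}D^3\lambda^{-d/2}\log^5n\lesssim n^{-4c}\lambda_1^2\lambda^{-d/2}\log^5n\lesssim n^{-5c}\log^5n .
\end{equation}

By \eqref{eq:V}, $\Cov S-\Cov V_n$ is the sum of $\lambda^dn^{-2}\Sigma(s_i-s_k)$ over the pairs not in a common large block. Points of distinct large blocks are more than $\lambda_2$ apart. Hence a nonzero term has $k\in\cN_i$ and at least one site in the corridor. Since $\|\Sigma(s)\|_\infty\le\overline C$, Lemma \ref{lem:count} and \eqref{eq:m} give
\begin{equation}\label{eq:cov}
\|\Cov S-\Cov V_n\|_\infty\lesssim\frac{\lambda^d}{n^2}\cdot\frac{N\lambda^d\lambda_2}{\lambda_1}\cdot m^dN=\frac{m^d\lambda_2}{\lambda_1}\log^2n\lesssim n^{-2c}\log^2n .
\end{equation}

\underline{Step 2} (Lower bound on the variances).
Fix $j$. For finite signed measures $\mu,\nu$, set
\[
[\mu,\nu]=\iint\Sigma_{j,j}(s-t)\,\mu(ds)\,\nu(dt).
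\]
This symmetric form is positive semidefinite. Indeed, write $\mu=wP_0$ with $P_0$ a probability measure and $w$ bounded, and draw $t_1,t_2,\dots$ independently from $P_0$. The expectation of the nonnegative quantity $M^{-2}\sum_{a,b\le M}w(t_a)w(t_b)\Sigma_{j,j}(t_a-t_b)$ tends to $[\mu,\mu]$ as $M\to\infty$.

Take $\mu=\sum_i\delta_{s_i}$, and let $\nu$ be Lebesgue measure on $[-\lambda,\lambda]^d$. Since $\Sigma_{j,j}(s)=0$ for $|s|>\lambda_2$, and $\lambda_2\le\lambda/2$, we have $[\mu,\nu]=n\int\Sigma_{j,j}\ge n\underline c$. Also $[\nu,\nu]\le(2\lambda)^d\,\overline C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
\Var S_j=\frac{\lambda^d}{n^2}[\mu,\mu]\ge\frac{\lambda^d}{n^2}\,\frac{[\mu,\nu]^2}{[\nu,\nu]}\ge\frac{\underline c^2}{2^d\,\overline C}.
\end{equation}
By \eqref{eq:cov}, the coordinate variances of $V_n$ are also bounded away from zero.

\underline{Step 3} (Smoothing and conclusion).
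Let $\varepsilon>0$ and $\theta=\varepsilon^{-1}\log p$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Define
\[
F_y(x)=\theta^{-1}\log\sum_je^{\theta(x_j-y_j)},\qquad h_y=\chi(F_y/\varepsilon).
\]
Since $0\le F_y(x)-\max_j(x_j-y_j)\le\varepsilon$, we have $1\{x\le y\}\le h_y(x)\le1\{x\le y+2\varepsilon\}$. The weights $\pi_j=\partial_jF_y$ are positive, sum to one, and satisfy $\partial_k\pi_j=\theta\pi_j(\delta_{jk}-\pi_k)$. The chain rule therefore gives
\begin{equation}\label{eq:deriv}
\|h_y\|_{(r)}\lesssim\varepsilon^{-1}\theta^{r-1},\qquad r=1,2,3.
\end{equation}

Let $\eta=\sup_y|Eh_y(S)-Eh_y(V_n)|$. By \eqref{eq:residual}, there is $\tau\lesssim n^{-\zeta}\log^{-1/2}p$ such that $\|\lambda^{d/2}\overline Y_n-S\|_\infty\le\tau$ with probability $1-O(n^{-\zeta})$. Using $h_{y+\tau}$ and $h_{y-\tau-2\varepsilon}$, respectively, we get
\begin{align*}
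P(\lambda^{d/2}\overline Y_n\le y)&\le P(V_n\le y+\tau+2\varepsilon)+\eta+O(n^{-\zeta}),\\
P(\lambda^{d/2}\overline Y_n\le y)&\ge P(V_n\le y-\tau-2\varepsilon)-\eta-O(n^{-\zeta}).
\end{align*}
Step 2 and Nazarov's inequality (Lemma \ref{lem:nazarov}) now give
\begin{equation}\label{eq:smooth}
\rho_n\lesssim\eta+\varepsilon\sqrt{\log n}+n^{-\zeta}.
\end{equation}
By Lemma \ref{lem:stein}, \eqref{eq:third}, \eqref{eq:cov} and \eqref{eq:deriv},
\[
\eta\lesssim\varepsilon^{-2}n^{-2c}\log^3n+\varepsilon^{-3}n^{-5c}\log^7n .
\]
Taking $\varepsilon=n^{-2c/3}\log n$ proves the theorem. \qed

\section{Proof of Theorem \ref{thm:coarse}}\label{app:coarse}

This appendix is not needed for Theorem \ref{thm:main}. We keep the reduction to the sets $\{x\le y\}$ and the notation $S,N,h_y,\theta,\eta$, now with $\varepsilon=n^{-c/2}$. We apply \eqref{eq:identity} to sums over cells and, in the spirit of \cite{Bo}, use mixing in place of independence. Write $\beta^*=\beta^*(\lambda_2;\lambda^d)$. The assumptions give
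\[
\beta^*\lesssim(\lambda_1/\lambda)^d,\qquad\lambda_2/\lambda_1\lesssim n^{-2c},\qquad D\lesssim\sqrt n .
\]

\underline{Step 1} (Lower bound on the variances).
Repeat \eqref{eq:lower} with the positive semidefinite kernel
\[
\Sigma_{j,j}(s-t)\,1\{s,t\text{ lie in a common large block}\},
\]
for which $\lambda^dn^{-2}[\mu,\mu]$ is the $j$th variance of $V_n$. By \eqref{eq:tail}, a site farther than $\lambda_2$ from the corridor contributes at least $\underline c-o(1)$ to $[\mu,\nu]$. By Lemma \ref{lem:count} there are $o(n)$ other sites, each contributing at least $-\overline C$. The bound on $[\nu,\nu]$ is unchanged. So the variances of $V_n$ are bounded away from zero, and \eqref{eq:smooth} holds. It remains to bound $\eta$.

\underline{Step 2} (Cells and truncation).
Partition $(-\lambda/2,\lambda/2]^d$ into $K\asymp(\lambda/\lambda_2)^d$ congruent cubes, called cells, of side between $\lambda_2$ and $2\lambda_2$. Two cells are adjacent if their closures meet. Let $\cN_a$ be the set of cells adjacent to $a$, including $a$; it has at most $3^d$ elements.

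Suppose that $U_1,U_2$ are arrays determined by $X$ on two families of cells with no adjacency between them. Their joint law is within total variation $\beta^*$ of the product of their laws. If $\|U_1\|_\infty\le C_1$ and the absolute entries of $U_2$ sum to at most $C_2$, then
\begin{equation}\label{eq:decouple}
|E\langle U_1,U_2\rangle-\langle EU_1,EU_2\rangle|\le2\beta^*C_1C_2 .
\end{equation}

Apply \eqref{eq:chernoff}, conditionally on $s_i$, to $\sum_{k\ne i}|\Sigma_{j,j}(s_i-s_k)|/\overline C$ with $t=(\alpha+3)\log n$. The mean is $O(n\lambda^{-d})$. A union bound and the Borel--Cantelli lemma give $\max_{i,j}\sum_k|\Sigma_{j,j}(s_i-s_k)|\lesssim N$ almost surely. Hence, for any set $I$ of sites within one cell,
\begin{equation}\label{eq:cellvar}
\Var\Big(\frac{\lambda^{d/2}}n\sum_{i\in I}X_j(s_i)\Big)\lesssim\frac{\lambda^d}{n^2}\lambda_2^dN^2\lesssim\frac{\log^2n}K .
\end{equation}

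Let $\widetilde X_j$ be $X_j1\{|X_j|\le C_0D\log n\}$ minus its mean. For a large constant $C_0$,
\[
E\|X(0)-\widetilde X(0)\|_\infty^2\lesssim pD^2n^{-C_0/2}\lesssim n^{-10}.
\]
Replacing $X$ by $\widetilde X$ thus changes each entry of $\Sigma(s)$ by $O(n^{-5})$ and $Eh_y(S)$ by $O(n^{-4})$. From now on, let $\xi_a=\lambda^{d/2}n^{-1}\sum_{s_i\in a}\widetilde X(s_i)$ and $S=\sum_a\xi_a$. For a suitable constant $C$,
\[
\|\xi_a\|_\infty\le B:=CD\lambda_2^d\lambda^{-d/2}\log^2n\lesssim n^{-5c}\log^2n,\qquad\sigma^2:=\max_{a,j}E\xi_{a,j}^2\lesssim\frac{\log^2n}K .
\]
In particular, $\theta B\to0$.

\underline{Step 3} (Covariances).
We compare $\Xi=\sum_a\sum_{b\in\cN_a}E\xi_a\xi_b'$ with \eqref{eq:V}, grouping the pairs of sites by their cells. Truncation costs $O(n^{-4})$ in total.

Adjacent cells inside a single large block contribute equally to both matrices. There are $O(K\lambda_2/\lambda_1)$ other adjacent pairs. A cell meets at most $2^d$ large blocks, so each such pair contributes $O(K^{-1}\log^2n)$ to either matrix, by \eqref{eq:cellvar} and the Cauchy--Schwarz inequality.

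For sites in nonadjacent cells, \eqref{eq:decouple} bounds the covariances of $\widetilde X$ by $O(\beta^*D^2\log^2n)$. The sum \eqref{eq:V} contains $O(n\lambda_1^dN)$ pairs of sites. Therefore
\[
\|\Xi-\Cov V_n\|_\infty\lesssim\frac{\lambda_2}{\lambda_1}\log^2n+\lambda_1^d\beta^*D^2\log^3n+n^{-4}\lesssim n^{-2c}\log^3n .
\]

\underline{Step 4} (Conclusion).
Identities \eqref{eq:path} and \eqref{eq:identity} hold without independence. By \eqref{eq:decouple} and \eqref{eq:deriv}, $|u_a|+|u_{ab}|\lesssim\varepsilon^{-1}\beta^*B$.

For the remainders we keep the weights in the chain rule. Up to a constant, $|\partial_j\partial_k\partial_lh_y|$ is at most
\[
\varepsilon^{-1}\theta^2\big(\pi_j\pi_k\pi_l+\delta_{jk}\pi_j\pi_l+(\delta_{jl}+\delta_{kl})\pi_j\pi_k+\delta_{jk}\delta_{kl}\pi_j\big).
\]
Also $\pi_j(x+v)\le e^{2\theta\|v\|_\infty}\pi_j(x)$. So, for $z\ge0$ and $\|v\|_\infty=O(B)$, H\"older's inequality gives
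\begin{equation}\label{eq:weights}
\sum_{j,k,l}|\partial_j\partial_k\partial_lh_y(x+v)|\,z_jz_kz_l\lesssim\varepsilon^{-1}\theta^2\sum_j\pi_j(x)z_j^3 .
\end{equation}

Fix $a$ and $b\in\cN_a$. Let $z_j=\sigma+\sum_e|\xi_{e,j}|$, where $e$ runs over the cells within two adjacency steps of $a$. Let $S^\circ$ be the sum of $\xi_e$ over the cells more than three steps from $a$. The $j$th coordinates of $\xi_a$, $T_a$ and $T_{ab}$ are bounded in absolute value by $z_j$, and the $(j,k)$ entry of $H_{ab}$ is bounded by $z_jz_k$. The Taylor segments in $r_a$ and $r_{ab}$ lie within $O(B)$ of $S^\circ$.

Let $w_j$ be the expectation over $V_n$ of $\pi_j(S^\circ\sin t+V_n\cos t)$, so that $\sum_jw_j=1$. We have $z_j\lesssim B$ and $Ez_j^3\lesssim B\sigma^2$. Applying \eqref{eq:weights} and then \eqref{eq:decouple},
\[
|r_a|+|r_{ab}|\lesssim\varepsilon^{-1}\theta^2\,E\sum_jw_jz_j^3\lesssim\varepsilon^{-1}\theta^2(B\sigma^2+\beta^*B^3).
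\]
Finally, $\beta^*KB\lesssim D\lambda_1^d\lambda^{-d/2}\log^2n\lesssim n^{-c}\log^2n$. Summing over the cells and integrating \eqref{eq:path}, we obtain
\[
\eta\lesssim\varepsilon^{-1}\big(\theta n^{-2c}\log^3n+\beta^*KB+\theta^2KB\sigma^2\big)+n^{-4}\lesssim n^{-c/2}\log^2n .
\]
The theorem follows from \eqref{eq:smooth}. \qed

\section{Technical tools}

\begin{lemma}[Nazarov's inequality]\label{lem:nazarov}
Let $V$ be a centered Gaussian vector in $\R^p$ whose coordinate variances are at least $\underline\sigma^2>0$. For all $y\in\R^p$ and $\delta>0$,
\[
P(V\le y+\delta)-P(V\le y)\le\frac{\delta}{\underline\sigma}\big(\sqrt{2\log p}+2\big).
\]
\end{lemma}

This is Lemma A.1 of \cite{CCK17}, with the constant given in \cite[Theorem 1]{CCKN}.

\end{document}
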